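\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Exact quadrature via coupling: Langevin ensembles with zero asymptotic variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
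\maketitle

\begin{abstract}
We show that correlating the noises of finitely many Langevin samplers can remove their Monte Carlo fluctuations completely. On any closed connected Riemannian manifold and for any smooth potential, $n$ copies of the overdamped Langevin dynamics can be coupled so that, almost surely and at every time, their empirical measure integrates the first $cn$ eigenfunctions of the generator exactly. The law of each particle is unchanged, and the order $n$ cannot be improved even for a static set of points. The coupled sampler relaxes at a rate of order at least $n^{2/d}$ in dimension $d$. We also prove that, for any finite family of smooth observables, the optimal asymptotic variance equals zero once the number of particles exceeds a finite threshold. The proofs rest on a Lyapunov function, built from the ground state of a discrete Schr\"odinger operator, that keeps the ensemble equidistributed with probability one.
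\end{abstract}

\section{Introduction and motivation}

Expectations with respect to a probability measure $\pi$ are often computed by running $n$ copies of an ergodic Markov process and averaging an observable against the empirical measure
\[
\tilde\pi_t=\frac1n\sum_{i=1}^n\delta_{X^i_t}.
\]
The validity of this procedure depends only on the laws of the individual particles, so their joint law may be chosen to reduce the error. N\"usken and Pavliotis \cite{NP} developed this idea in continuous time. They described couplings through their generators and showed that minimising the asymptotic variance is a constrained optimal transport problem. They solved a linearisation of that problem for two particles and left open the construction of optimal couplings of many particles. They also observed that, for an even potential, two mirror-coupled particles cancel every odd eigenfunction of the generator, which can speed up convergence to equilibrium.

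This raises the question of how far a coupling can reduce the error, and whether exact cancellation requires a symmetry of the target. We answer both parts for overdamped Langevin dynamics on compact state spaces.

\subsection{Couplings and quadrature rules}

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge1$, and let $V\in C^\infty(M)$. The Langevin dynamics has generator $\cL=\Delta-\nabla V\cdot\nabla$ and invariant probability measure $\pi\propto e^{-V}\mathrm{vol}$. We write
\[
-\cL e_j=\lambda_je_j,\qquad 0=\lambda_0<\lambda_1\le\lambda_2\le\dots,
\]
with $(e_j)$ an orthonormal basis of $L^2(\pi)$. By Weyl's law, $\lambda_j$ is of order $j^{2/d}$.

A \emph{coupling matrix} at $x\in M^n$ is a nonnegative symmetric operator $Q$ on $\bigoplus_iT_{x_i}M$ with diagonal blocks $Q_{ii}=I$. We associate with it the generator
\[
\bar\cL_QF=-\sum_{i=1}^n\nabla V(x_i)\cdot\nabla_{x_i}F+\Tr(Q\nabla^2F).
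\]

\begin{definition}[Couplings]
A \emph{co-adapted coupling} is a continuous $M^n$-valued process $X$, together with progressively measurable coupling matrices $Q_t$ at $X_t$, such that $F(X_t)-\int_0^t\bar\cL_{Q_u}F(X_u)\,\dd u$ is a martingale for all $F\in C^\infty(M^n)$. It is an \emph{ergodic feedback coupling} if $Q_t=Q(X_t)$ for a Borel field $Q$, and $X$ is stationary and ergodic.
\end{definition}

Every coordinate of an ergodic feedback coupling is a Langevin diffusion at equilibrium. On the torus the definition amounts to $\dd X^i_t=-\nabla V(X^i_t)\,\dd t+\sqrt2\,\dd B^i_t$, where the Brownian motions have covariations $Q_{ij}(X_t)\,\dd t$. Couplings with measurable coefficients of this form are the ones optimised over in \cite[Section 5]{NP}.

For $f\in C^\infty(M)$, let $\phi$ be the centred solution of the Poisson equation $-\cL\phi=f-\pi(f)$, and put $\Phi(x)=\frac1n\sum_i\phi(x_i)$. By the martingale central limit theorem, an ergodic feedback coupling satisfies
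\begin{equation}\label{eq:clt}
\sqrt T\Big(\frac1T\int_0^T\tilde\pi_t(f)\,\dd t-\pi(f)\Big)\Longrightarrow\mathcal N(0,2\sigma^2(f)),\qquad \sigma^2(f)=\E\,\langle\nabla\Phi,Q\nabla\Phi\rangle(X_0).
\end{equation}
For independent particles, $\sigma^2(f)=\frac1n\sum_{j\ge1}\langle f,e_j\rangle^2/\lambda_j$.

Antithetic couplings of Markov chains were studied in \cite{FGR,CM}. Farell \cite{Far} has recently analysed Langevin chains whose noises sum to zero; the cancellation is exact for linear observables of Gaussian targets, and he bounds the residual variance for other strongly log-concave targets. Array-RQMC correlates the chains through low-discrepancy point sets and gives, at fixed horizons, variances that decay faster than $1/n$ \cite{LLT,GC,DDPZ}. For a single observable at a single time, exact cancellation is known as complete mixability \cite{WW}.

A set of $n$ points whose empirical measure integrates $e_1,\dots,e_k$ exactly is called a \emph{design}. Bondarenko, Radchenko and Viazovska \cite{BRV} proved the conjecture of Korevaar and Meyers that spheres carry designs with $n=O(k)$, and Gariboldi and Gigante \cite{GG} extended this to the Laplacian on compact oriented manifolds. On a round sphere or a flat torus with $V=0$, one can move a design by random isometries and obtain coupled Brownian motions that form a design at all times. To our knowledge, no such coupling was known for a general target, even for $k=1$ and arbitrarily large $n$.

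\subsection{Overview of the main results}

\begin{theorem}[Exact quadrature at all times]\label{thm:design}
There are constants $c_*,C_*>0$, depending only on $M$ and $V$, with the following properties. Whenever $k\le c_*n$, there is an ergodic feedback coupling of $n$ particles with $Q\le2I$ such that, almost surely,
\begin{equation}\label{eq:design}
\frac1n\sum_{i=1}^ne_j(X^i_t)=0\qquad\text{for all }t\ge0\text{ and all }1\le j\le k.
\end{equation}
If $k>C_*n$, no configuration of $n$ points satisfies these $k$ equations.
\end{theorem}

The second result solves the variance minimisation problem of \cite{NP} in this setting, for all sufficiently large $n$.

\begin{theorem}[Zero asymptotic variance]\label{thm:zero}
Let $f_1,\dots,f_J\in C^\infty(M)$ have Poisson solutions $\phi_1,\dots,\phi_J$. There is $n_0$ such that for every $n\ge n_0$ some ergodic feedback coupling of $n$ particles satisfies $\sigma^2(f_l)=0$ for all $l$. Moreover, almost surely,
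\[
\Big|\frac1T\int_0^T\tilde\pi_t(f_l)\,\dd t-\pi(f_l)\Big|\le\frac{2\|\phi_l\|_\infty}{T}\qquad\text{for all }T>0.
\]
\end{theorem}

The coupling in Theorem \ref{thm:design} does not depend on any observable. It has the following further properties, with constants independent of $n$ and $f$.

\begin{corollary}\label{cor}
Take $k=\lfloor c_*n\rfloor$ in Theorem \ref{thm:design}, and let $f\in C^\infty(M)$.
\begin{enumerate}
\item Almost surely, $\sup_t|\tilde\pi_t(f)-\pi(f)|\le C_\nu n^{-\nu/d}\|f\|_{C^\nu}$ for every $\nu\in\mathbb N$, and $\sup_tW_1(\tilde\pi_t,\pi)\le Cn^{-1/d}$.
\item The asymptotic variance satisfies $\sigma^2(f)\le\frac2n\sum_{j>k}\langle f,e_j\rangle^2/\lambda_j$.
\item For $t\ge1$, almost surely, $\big|\E[\tilde\pi_t(f)\mid X_0]-\pi(f)\big|\le Ce^{-cn^{2/d}(t-1)}\|f\|_{L^2(\pi)}$.
\end{enumerate}
\end{corollary}

\begin{remark}
The appearance of eigenfunctions in \eqref{eq:design} is forced. If $\tilde\pi_t(f)=\pi(f)$ for all $t$, then conditioning gives $\tilde\pi_0(e^{t\cL}f)=\pi(f)$ for all $t$, so each spectral component of $f$ is integrated exactly. Compactness cannot simply be dropped either. For the standard Gaussian on $\mathbb R$, exactness for the eigenfunction $x^2-1$ would give $|X^1_t|^2\le n$, which is impossible.
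\end{remark}

To see the difficulty, take $M$ to be the circle and $k=1$. The noise in $\tilde\pi_t(e_1)$ can be cancelled at $x$ precisely when there are unit vectors $u_i$ with $\sum_ie_1'(x_i)u_i=0$, that is, when
\[
2\max_i|e_1'(x_i)|\le\sum_i|e_1'(x_i)|.
\]
This fails if all particles but one sit at critical points of $e_1$. It is not enough to make such configurations unlikely, since \eqref{eq:design} has to hold forever with probability one. Nor can we add a repulsive drift, since this would change the marginal laws. When $k$ is proportional to $n$, the ensemble has to be kept evenly spread down to a constant multiple of the interparticle distance, by correlations alone.

Our approach is to pair each particle $x_i$ with an auxiliary \emph{shadow} $z_i$. The shadows need not have the correct law, so we can keep them equidistributed by removing some directions from their noise. The particles are then coupled so as to stay close to their shadows. Closeness is needed in every small region, and we encode all these requirements in one smooth function, the top eigenvalue of a discrete Schr\"odinger operator. When a single particle strays too far, the shadows are reassigned. Two ingredients are familiar from other contexts: cancelling radial noise, as in fixed-distance couplings \cite{PP}, and diffusing orthogonally to a small number of constraints, as in discrepancy theory \cite{LM}.

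The paper is organised as follows. Section \ref{sec:setting} fixes the setting and introduces the shadows. Section \ref{sec:lyap} studies the Lyapunov function, Section \ref{sec:cov} constructs the covariances, and Section \ref{sec:rematch} treats the reassignment of shadows. The main results are proved in Section \ref{sec:proofs}, and Section \ref{sec:outlook} discusses their limitations. Two auxiliary lemmas are deferred to the appendix.

\section{Coupled processes and their shadows}\label{sec:setting}

\subsection{Preliminaries, notation and setting}

We call a coupling \emph{noise-free} on a space $U\subset C^\infty(M)$ if $Q_t(\nabla u(X_t^i))_{i=1}^n=0$ for all $u\in U$, almost surely for almost every $t$. In that case
\begin{equation}\label{eq:noisefree}
\tilde\pi_t(u)=\tilde\pi_0(u)+\int_0^t\tilde\pi_{t'}(\cL u)\,\dd t',\qquad u\in U.
\end{equation}

Fix linearly independent centred functions $\phi_1,\dots,\phi_J\in C^\infty(M)$, where $J=0$ is allowed. For $\varepsilon,r>0$ let
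\[
U_r=\Span\{e_j:0<\lambda_j\le\varepsilon^2r^{-2}\},
\]
with orthogonal projection $\Pi_r$. For small $r$ define $T:U_r\to C^\infty(M)$ by $T\Pi_r\phi_l=\phi_l$, and by $T=I$ on the orthogonal complement of the functions $\Pi_r\phi_l$. Put $U=TU_r$. Since the $\phi_l$ are smooth, $T-I=O(r^\infty)$ as a map from $L^2$ to any $C^k$, where $O(r^\infty)$ means $O(r^m)$ for every $m$. If $J=0$, then $U=U_r$. Both theorems will follow from the next statement.

\begin{proposition}\label{prop:core}
There are $\varepsilon,r_0,N_0>0$ such that, for all $r\le r_0$ and $n\ge N_0r^{-d}$, there is a co-adapted coupling of $n$ particles with $Q_t\le2I$ which is noise-free on $U$.
\end{proposition}

\paragraph{Scaling.} Until the end of Section \ref{sec:process} we multiply distances by $r^{-1}$ and time by $r^{-2}$, keeping the symbols $\cL$ and $\lambda_j$ for the rescaled objects. Thus $U_r$ corresponds to the eigenvalues in $(0,\varepsilon^2]$, and $\lambda_1\ge cr^2$. The curvature, $\nabla V$ and their derivatives are bounded uniformly in $r$, and the injectivity radius tends to infinity as $r\to0$. We set
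\[
N=nr^d,\qquad \varpi=r^{-d}\pi,\qquad \mu_x=\frac1N\sum_{i=1}^n\delta_{x_i}.
\]
The measure $\varpi$ is comparable to the rescaled volume and has the same mass as $\mu_x$.

\paragraph{Parameters.} The constants $c,C$, and those implicit in $O(\cdot)$, depend only on $M$ and $V$. The exceptions are constants with a subscript and those in $O(r^\infty)$, which may depend on $\varepsilon$ and the $\phi_l$ but not on $N$. We choose parameters in the order
\begin{equation}\label{eq:order}
R,\qquad \delta=R^{-1-d/2},\qquad (\varepsilon,\kappa),\qquad h,\qquad \eta,\qquad \rho,\qquad s,\qquad (N_0,r_0).
\end{equation}
Each of $R,\kappa,N_0$ is sufficiently large, and each of $\varepsilon,h,\eta,\rho,s,r_0$ is sufficiently small, in terms of the preceding ones.

\paragraph{Norms.} Fix a maximal $1$-separated set $\mathcal N\subset M$. For a function or tensor field $\varphi$ and $\ell\in\{1,2\}$, put
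\[
\|\varphi\|_{\ell,k}=\Big(\sum_{p\in\mathcal N}\|\varphi\|^\ell_{C^k(B(p,1))}\Big)^{1/\ell}.
\]
Any larger fixed radius gives an equivalent norm. For functions we also use the norm $\|\varphi\|_*=\|(1-\cL)^{d+4}\varphi\|_{L^1(\varpi)}$. The resolvent $(1-\cL)^{-1}$ contracts $L^1(\varpi)$, so interior elliptic estimates give
\begin{equation}\label{eq:norms}
c\|\varphi\|_{1,5}\le\|\varphi\|_*\le C\|\varphi\|_{1,2d+8}.
\end{equation}
The \emph{discrepancy} of $z\in M^n$ is the continuous, permutation invariant quantity
\[
\disc(z)=\sup\{|\mu_z(\varphi)-\varpi(\varphi)|:\|\varphi\|_*\le1\}.
\]

\paragraph{Spectral multipliers.} Let $\Delta_1=\dd\dd^*+\dd^*\dd$ act on one-forms, with adjoints taken in $L^2(\varpi)$. Then $\Delta_1\dd=-\dd\cL$. We use the standard kernel bound that follows from finite propagation speed and interior elliptic estimates \cite{CGT}: if $A$ is $-\cL$ or $\Delta_1$, if $F$ is a Schwartz function and if $r\le\varepsilon\le1$, then
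\begin{equation}\label{eq:kernel}
|\nabla_x^kF(\varepsilon^{-2}A)(x,y)|\le C_{F,k}\,\varepsilon^{d+k}\,(1+\varepsilon\dist(x,y))^{-d-1}.
\end{equation}
Here $C_{F,k}$ is bounded by a Schwartz seminorm of $F$, uniformly in $r$ and $\varepsilon$. We fix a cut-off $\vartheta\in C_c^\infty((-2,2))$ equal to one on $[0,1]$.

\paragraph{Fine test functions.} Take a smooth partition of unity at scale $s$, indexed by a maximal $s$-separated set. Multiply each member by the polynomials of degree at most two in normal coordinates at its centre, and let $\mathcal V$ be the span of these products. Patching Taylor polynomials gives a linear map $\varphi\mapsto\varphi^s\in\mathcal V$ with
\begin{equation}\label{eq:fine}
\|\varphi-\varphi^s\|_{1,2}\le Cs\|\varphi\|_{1,3}.
\end{equation}
The restriction of $\mathcal V$ to a unit ball has dimension at most $Cs^{-d}$.

\subsection{A localised space of one-forms}\label{sec:forms}

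The constraints coming from $U$ are nonlocal. We therefore embed $\dd U$ in a space of one-forms that is close to one with a localised basis. The building blocks are Whitney forms \cite{Whi}.

Choose a smooth partition of unity $(\psi_p)_{p\in\mathcal N}$ with uniformly bounded derivatives, such that $\psi_p=1$ on $B(p,1/4)$ and $\supp\psi_p\subset B(p,2)$. An \emph{edge} is a pair of points of $\mathcal N$ at distance less than $4$. If $d\ge2$, a \emph{triangle} is a triple of points any two of which form an edge; if $d=1$ there are no triangles.

We modify the partition so that every edge and triangle has a region of its own. Assign to each of them one of its vertices $p$ and a ball of radius $c$ in $B(p,1/4)\setminus B(p,1/8)$, all these balls being disjoint. On such a ball take normal coordinates $t^1,\dots,t^d$ and a bump function $\zeta$ equal to one on the concentric ball of half the radius. We call the latter the \emph{private ball}. For an edge $\{p,q\}$ redefine $\psi_q=\zeta t^1$ there. For a triangle $\{p,q,q'\}$ redefine $\psi_q=\zeta t^1$ and $\psi_{q'}=\zeta t^2$. In both cases adjust $\psi_p$ so that the sum remains one. Positivity of the $\psi_p$ will not be needed. Now put
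\[
\omega_{pq}=\psi_p\,\dd\psi_q-\psi_q\,\dd\psi_p,\qquad 
\omega_{pqq'}=2(\psi_p\,\dd\psi_q\wedge\dd\psi_{q'}+\text{cyclic permutations}).
\]
These forms vanish unless their indices form an edge or a triangle, and
\begin{equation}\label{eq:whitney}
\dd\psi_q=\sum_p\omega_{pq},\qquad \dd\omega_{pq}=\sum_{q'}\omega_{pqq'}.
\end{equation}
Fix an orientation of each edge and each triangle. On the private ball of an edge, its form equals $\pm\dd t^1$ and all other edge forms vanish. On the private ball of a triangle $\tau$, we have $\omega_\tau=\pm2\,\dd t^1\wedge\dd t^2$ and all other triangle forms vanish.

Let $(\beta_\alpha)$ consist of the edge forms and the forms $\dd(\psi_py_p^k)$, $1\le k\le d$, where $y_p$ denotes normal coordinates at $p$. Let $\cW_0$ be their span. The $\beta_\alpha$ have uniformly bounded derivatives and are supported in balls of radius $5$, with bounded overlap. Moreover,
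\begin{equation}\label{eq:riesz}
c|\gamma|^2\le\varpi(|\beta|^2)\le C|\gamma|^2\qquad\text{for }\beta=\sum_\alpha\gamma_\alpha\beta_\alpha,
\end{equation}
where $|\gamma|$ is the Euclidean norm. Indeed, the coefficients of $\dd(\psi_py_p^k)$ can be read off on $B(p,1/8)$, and the remaining ones can then be read off on the private balls of the edges.

\begin{lemma}\label{lem:forms}
There is a linear map $\beta\mapsto w_\beta$ from $\cW_0$ to $C^\infty(M)$ such that
\[
\|w_\beta\|_{\ell,5}\le C\varepsilon\|\beta\|_{\ell,0}\quad(\ell=1,2),\qquad \dd U\subset\cW:=\{\beta+\dd w_\beta:\beta\in\cW_0\}.
\]
\end{lemma}

\begin{proof}
For a one-form $\xi$ define
\[
S\xi(x)=\sum_p\psi_p(x)\int_0^1(1-t)\,\nabla\xi\big(\Gamma_{px}'(t),\Gamma_{px}'(t)\big)\,\dd t,
\]
where $\Gamma_{px}:[0,1]\to M$ is the geodesic from $p$ to $x$. Then $\|S\xi\|_{\ell,5}\le C\|\nabla\xi\|_{\ell,5}$. By Taylor's formula,
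\[
u-S\,\dd u=\sum_p\psi_p\,\big(u(p)+\nabla u(p)\cdot y_p\big).
\]
Hence $\dd u-\dd S\,\dd u\in\cW_0$ for every smooth $u$, by \eqref{eq:whitney}.

Let $P_0=\vartheta(\varepsilon^{-2}\Delta_1)$ and $P=P_0+(I-P_0)\Pi_{\dd U}$, where $\Pi_{\dd U}$ is the $L^2(\varpi)$-orthogonal projection onto $\dd U$. Then $P=I$ on $\dd U$. For $u\in U_r$ we have $(I-P_0)\dd Tu=(I-P_0)\dd(Tu-u)$ and $\|\dd Tu\|_{L^2}\ge cr\|u\|_{L^2}$. Thus $P-P_0=O(r^\infty)$, and \eqref{eq:kernel} with Schur's test gives $\|\nabla P\xi\|_{\ell,5}\le C\varepsilon\|\xi\|_{\ell,0}$. Consequently
\[
\|SP\xi\|_{\ell,5}\le C\varepsilon\|\xi\|_{\ell,0},
\]
and $I-\dd SP$ is invertible on continuous one-forms by a Neumann series. Put $w_\beta=SP(I-\dd SP)^{-1}\beta$. Then $\cW=(I-\dd SP)^{-1}\cW_0$. This space contains $\dd U$, because $(I-\dd SP)\dd u=\dd u-\dd S\,\dd u\in\cW_0$ for $u\in U$.
\end{proof}

\subsection{Shadow configurations}

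Consider $(x,z)\in M^n\times M^n$ with $\dist(x_i,z_i)\le1$ for all $i$. Let $v_i=\exp_{z_i}^{-1}x_i$, let $[z_i,x_i]$ be the geodesic segment, and identify $T_{z_i}M$ with $T_{x_i}M$ by parallel transport along it. We also identify vectors with covectors. For a one-form $\xi$ put
\[
I_\xi(x,z)=\frac1N\sum_i\int_{[z_i,x_i]}\xi,\qquad\text{so that}\qquad I_{\dd u}=\mu_x(u)-\mu_z(u).
\]

Let $\mathcal A$ be a maximal $R$-separated subset of $M$. Let $(\chi_a)_{a\in\mathcal A}$ be a nonnegative smooth partition of unity with $\supp\chi_a\subset B(a,2R)$ and $|\nabla\chi_a|+|\nabla^2\chi_a|\le C/R$. Write $a\sim a'$ if $\dist(a,a')<4R$, allowing $a=a'$. The resulting graph is connected, and its balls of radius $j$ have at most $C(1+j)^d$ vertices. The \emph{local energies} are
\[
H_a(x,z)=\frac1{N\rho^2}\sum_i\chi_a(z_i)|v_i|^2,
\]
and our Lyapunov function is
\begin{equation}\label{eq:theta}
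\Theta=\Theta(H)=\max_{\sum_ag_a^2=1}\Big(\sum_aH_ag_a^2-\frac12\sum_{a\sim a'}(g_a-g_{a'})^2\Big).
\end{equation}
Sums over $a\sim a'$ run over ordered pairs. We will keep the pair $(X,Z)$ of particles and shadows in the open set
\[
\mathcal O=\Big\{(x,z):\ \max_i|v_i|<1,\quad\Theta<2,\quad\disc(z)<\eta,\quad\max_\alpha|I_{\beta_\alpha}|<\delta\rho\Big\}.
\]

\begin{lemma}\label{lem:basic}
If $\max_i|v_i|\le1$, $\Theta\le2$ and $\disc(z)\le\eta$, then for every $y\in M$ and every $\beta=\sum_\alpha\gamma_\alpha\beta_\alpha$,
\begin{gather}
\mu_z(B(y,1))\le C,\qquad \frac1N\sum_{z_i\in B(y,4R)}|v_i|^2\le C\rho^2,\label{eq:local}\\
c|\gamma|^2\le\mu_z(|\beta|^2)\le C|\gamma|^2,\label{eq:MZ}\\
\#\{j:z_j\in B(y,h),\ |v_j|\le h\}\ge ch^dN.\label{eq:dense}
\end{gather}
\end{lemma}

\begin{proof}
Testing $\mu_z-\varpi$ against bump functions and using \eqref{eq:norms} gives $\mu_z(B(y,1))\le C$ and $\mu_z(B(y,h))\ge ch^d$, since $\eta$ is small in terms of $h$. Taking coordinate vectors in \eqref{eq:theta} gives $H_a\le C$, which completes \eqref{eq:local}. At most $CN\rho^2/h^2$ indices with $z_j\in B(y,h)$ have $|v_j|>h$, and \eqref{eq:dense} follows because $\rho$ is small. Finally $\||\beta|^2\|_*\le C|\gamma|^2$, so \eqref{eq:MZ} follows from \eqref{eq:riesz}.
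\end{proof}

\section{The Lyapunov function}\label{sec:lyap}

By the Perron--Frobenius theorem, $\Theta(H)$ is a simple eigenvalue and hence a smooth function of $H$. Its positive normalised eigenvector $\theta$ satisfies
\begin{equation}\label{eq:eigen}
\sum_{a':\,a'\sim a}(\theta_{a'}-\theta_a)=(\Theta-H_a)\theta_a,\qquad \frac{\partial\Theta}{\partial H_a}=\theta_a^2,\qquad\sum_a\theta_a^2H_a\ge\Theta.
\end{equation}
By the ground state transformation, the quadratic form in \eqref{eq:theta}, evaluated at $(\theta_ag_a)_a$, equals $\Theta\sum_a\theta_a^2g_a^2-\mathcal D(g)$, where
\[
\mathcal D(g)=\frac12\sum_{a\sim a'}\theta_a\theta_{a'}(g_a-g_{a'})^2.
\]
The second order perturbation formula for a simple eigenvalue therefore reads
\begin{equation}\label{eq:hess}
\Theta''[\dot H,\dot H]=2\sup_{g\text{ nonconstant}}\frac{\big(\sum_a\theta_a^2\dot H_ag_a\big)^2}{\mathcal D(g)}\qquad\text{if }\sum_a\theta_a^2\dot H_a=0.
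\end{equation}

Assume from now on that $H\ge0$ and $\Theta\le2$. Then \eqref{eq:eigen} gives the Harnack inequality $\theta_{a'}\le C\theta_a$ for $a\sim a'$. It follows that the weight $\Lambda=\sum_a\theta_a^2\chi_a$ satisfies
\begin{equation}\label{eq:weight}
c\theta_a^2\le\Lambda\le C\theta_a^2\ \text{ on }B(a,2R),\qquad|\nabla\Lambda|+|\nabla^2\Lambda|\le\frac CR\Lambda.
\end{equation}

We have no useful lower bound on the spectral gap below $\Theta$. The next lemma shows that none is needed for local perturbations, or for perturbations that are balanced within suitable basins.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item Let $c_1,C_1>0$. Suppose that $H'-H$ is supported on $\{a:a\sim a_0\}$ and that
\[
\max_a|H_a'-H_a|\le C_1t,\qquad\sum_a\theta_a^2(H'_a-H_a)\le-c_1t\,\theta_{a_0}^2.
\]
If $t>0$ is small in terms of $c_1$, $C_1$ and $M$, then $\Theta(H')\le\Theta(H)$.
\item Suppose that $\Theta>1$. There are a set $\mathcal B\subset\{b:H_b\ge1/2\}$ and a map $a\mapsto b(a)$ from $\mathcal A$ to $\mathcal B$, with $b(a)=b$ whenever $a\sim b\in\mathcal B$, such that for all $b\in\mathcal B$ and all $g$,
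\begin{equation}\label{eq:hardy}
\sum_{a:\,b(a)=b}\theta_a^4\le C\theta_b^4,\qquad\sum_{a\sim a'}\theta_a^2\,(g_a-g_{b(a')})^2\le C\mathcal D(g).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim it suffices, by the ground state transformation, to show that $\sum_a(H'_a-H_a)\theta_a^2g_a^2-\mathcal D(g)\le0$ for all $g$. Let $m=\max_{a\sim a_0}|g_a-g_{a_0}|$. By the Harnack inequality this expression is at most
\[
\theta_{a_0}^2\big(-c_1t\,g_{a_0}^2+CC_1t\,(|g_{a_0}|m+m^2)-cm^2\big),
\]
which is nonpositive for small $t$.

For the second claim, call $a$ \emph{high} if $H_a\ge1/2$. By \eqref{eq:eigen}, a vertex that is not high has a neighbour at which $\theta$ is larger by a factor of at least $1+c$. Moving repeatedly to such a neighbour leads to a high vertex. Let $\mathcal B$ be a maximal set of high vertices at mutual graph distance at least three.

We choose a path $a=a_0,a_1,\dots,a_m=b(a)$ from each vertex to $\mathcal B$. If $a\sim b\in\mathcal B$, we go directly to $b$, which is unique. Otherwise we ascend to a high vertex and then reach $\mathcal B$ in at most two steps. In either case
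\[
\theta_a\le C(1+c)^{-j}\theta_{a_j},\qquad0\le j\le m.
\]
The first inequality in \eqref{eq:hardy} follows from this and the polynomial growth of the graph. By the Cauchy--Schwarz inequality,
\[
\theta_a^2(g_a-g_{b(a)})^2\le C\sum_{j<m}(1+c)^{-j}\theta_{a_j}^2(g_{a_j}-g_{a_{j+1}})^2.
\]
A given pair of neighbours is the $j$th step of at most $C(1+j)^d$ paths. Summing over $a$ gives $\sum_a\theta_a^2(g_a-g_{b(a)})^2\le C\mathcal D(g)$. The second inequality now follows from the Harnack inequality, on writing $g_a-g_{b(a')}=(g_a-g_{a'})+(g_{a'}-g_{b(a')})$.
\end{proof}

\section{Admissible covariances}\label{sec:cov}

We describe the joint noise of particles and shadows by the covariance $K$ of a centred Gaussian tangent vector $(\dot x,\dot z)$. Each shadow also receives a drift towards its particle. The corresponding generator is
\[
\cG_KF=-\sum_i\nabla V(x_i)\cdot\nabla_{x_i}F+\sum_i\big(\kappa v_i-\nabla V(z_i)\big)\cdot\nabla_{z_i}F+\E\,\nabla^2F\big[(\dot x,\dot z),(\dot x,\dot z)\big].
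\]
We write $m_i^2=\E|\dot x_i-\dot z_i|^2$ for the mismatch between the two noises, and set $D=Cs^{-d}$ with $C$ sufficiently large.

\begin{definition}[Admissible covariances]
For $(x,z)\in\mathcal O$, let $\mathcal C(x,z)$ be the set of covariances $K$ with the following properties.
\begin{enumerate}
\item[(C1)] $Q=\Cov(\dot x)$ is a coupling matrix, $Q\le2I$ and $\Cov(\dot z)\le2I$. Furthermore, $\sum_{z_i\in B}m_i^2\le D$ for every open unit ball $B$.
\item[(C2)] Almost surely, $\dot x$ is orthogonal to $\nabla_xI_\xi$ for all $\xi\in\cW$, and $\dot z$ is orthogonal to $\nabla_zI_\beta$ and $\nabla_z\mu_z(\varphi)$ for all $\beta\in\cW_0$ and $\varphi\in\mathcal V$.
\item[(C3)] If $\Theta>1$, then $(\dot x,\dot z)$ is almost surely orthogonal to $\nabla\Theta$, and $\cG_K\Theta\le0$.
\end{enumerate}
\end{definition}

The sets $\mathcal C(x,z)$ are convex and uniformly bounded, and their graph is closed over $\mathcal O$. The aim of this section is to show that they are nonempty. We start with three applications of It\^o's formula.

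\begin{lemma}\label{lem:ito}
Let $(x,z)\in\mathcal O$ and let $K$ satisfy \textup{(C1)}. For smooth $\varphi$ and $\xi$,
\begin{align}
\cG_K\,\mu_z(\varphi)&=\mu_z(\cL\varphi)+O\big((\kappa\rho+\sqrt{D/N})\,\|\varphi\|_{1,2}\big),\label{eq:ito1}\\
\cG_KI_\xi&=-\kappa I_\xi+O\big((\rho+\kappa\rho^2+\sqrt{D/N})\,\|\xi\|_{1,3}\big),\label{eq:ito2}\\
\sum_a\theta_a^2\,\cG_KH_a&\le-\kappa\Theta+\frac{CR^dD}{N\rho^2}.\label{eq:ito3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:local} and (C1), the sums of $|v_i|/N$, $|v_i|^2/N$ and $m_i/N$ over the shadows in a unit ball are $O(\rho)$, $O(\rho^2)$ and $O(\sqrt{D/N})$, respectively. Since $\Cov(\dot z_i)=I+O(m_i)$, this proves \eqref{eq:ito1}.

Next let $\iota(x_i,z_i)=\int_{[z_i,x_i]}\xi$. With errors proportional to the $C^3$ norm of $\xi$ near $z_i$,
\begin{equation}\label{eq:iota}
\iota=\xi(z_i)\cdot v_i+O(|v_i|^2),\qquad\nabla_{x_i}\iota=\xi(z_i)+O(|v_i|),\qquad\nabla_{z_i}\iota=-\xi(z_i)+O(|v_i|).
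\end{equation}
The function $\iota$ vanishes on the diagonal, which is totally geodesic in $M\times M$. Its Hessian in a unit direction with $\dot x_i=\dot z_i$ is therefore $O(|v_i|)$. Hence $\cG_K\iota=-\kappa\iota+O(|v_i|+\kappa|v_i|^2+m_i)$, and summation gives \eqref{eq:ito2}.

Finally, the first and second variations of $|v_i|^2$ are
\[
2v_i\cdot(\dot x_i-\dot z_i)\qquad\text{and}\qquad2|\dot x_i-\dot z_i|^2+O\big(|v_i|^2(|\dot x_i|^2+|\dot z_i|^2)\big).
\]
Regard $\Lambda$ as a fixed function on $M$. By \eqref{eq:weight},
\[
\cG_K\big[\Lambda(z_i)|v_i|^2\big]\le\Lambda(z_i)\big((-2\kappa+C\kappa/R+C)|v_i|^2+Cm_i^2\big)\le\Lambda(z_i)\big(-\kappa|v_i|^2+Cm_i^2\big).
\]
Sum over $i$ and divide by $N\rho^2$. Since $\sum_i\Lambda(z_i)m_i^2\le CR^dD$ and $\sum_a\theta_a^2H_a\ge\Theta$, we obtain \eqref{eq:ito3}.
\end{proof}

\begin{proposition}\label{prop:nonempty}
The set $\mathcal C(x,z)$ is nonempty for every $(x,z)\in\mathcal O$.
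\end{proposition}

\begin{proof}
We treat the case $\Theta>1$. If $\Theta\le1$, omit everything indexed by $\mathcal B$, as well as Step 3. On $\bigoplus_iT_{x_i}M$ we use the scalar product $\langle\Xi,\Xi'\rangle_N=N^{-1}\sum_i\Xi_i\cdot\Xi_i'$.

Take $\mathcal B$ from Lemma \ref{lem:theta}. Let $a(i)$ be a point of $\mathcal A$ nearest to $z_i$, so that $\chi_a(z_i)\ne0$ implies $a\sim a(i)$. Say that $i$ belongs to the \emph{block} $b(a(i))$. For $b\in\mathcal B$ define
\[
G^b_i=\frac{\Lambda(z_i)v_i}{\rho\,\theta_b^2}\,\mathbf 1_{\{i\text{ in block }b\}},\qquad W^b_i=\frac{\chi_b(z_i)v_i}{\rho}.
\]
Then $G^b$ is proportional to the restriction of $\nabla_x\Theta$ to block $b$, and $W^b$ is supported in the same block. By \eqref{eq:local}, \eqref{eq:weight} and \eqref{eq:hardy},
\begin{equation}\label{eq:GW}
\|G^b\|_N+\|W^b\|_N\le C,\qquad|G_i^b|\le C/\rho,\qquad\langle W^b,G^b\rangle_N\ge cH_b\ge c/2.
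\end{equation}

\emph{Step 1: the noise of the particles.} Let $\mathcal X$ be the space of vectors
\[
\Xi=N\nabla_xI_{\beta+\dd w_\beta}+\sum_bt_bG^b,\qquad\beta=\sum_\alpha\gamma_\alpha\beta_\alpha.
\]
We claim that
\begin{equation}\label{eq:lower}
|\gamma|+|t|\le C\|\Xi\|_N.
\end{equation}
Write $\beta(z)=(\beta(z_i))_i$. By \eqref{eq:iota}, \eqref{eq:local} and Lemma \ref{lem:forms},
\begin{equation}\label{eq:approx}
\|N\nabla_xI_{\beta+\dd w_\beta}-\beta(z)\|_N\le C(\rho+\varepsilon)|\gamma|\le|\gamma|/R.
\end{equation}

We next show that $W^b$ is almost orthogonal to $\beta(z)$. Pick $y_\alpha\in\supp\beta_\alpha$, and let $|\gamma|_b$ be the Euclidean norm of the $O(R^d)$ coefficients with $y_\alpha\in B(b,3R)$. On $\supp\beta_\alpha$ we have $\chi_b=\chi_b(y_\alpha)+O(1/R)$. Thus \eqref{eq:local}, \eqref{eq:iota} and the Cauchy--Schwarz inequality give
\[
\langle W^b,\beta(z)\rangle_N=\frac1\rho\sum_\alpha\gamma_\alpha\chi_b(y_\alpha)\big(I_{\beta_\alpha}+O(\rho^2)\big)+O(|\gamma|_b/R).
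\]
Since $|I_{\beta_\alpha}|<\delta\rho$ and $\rho\le\delta=R^{-1-d/2}$, the right-hand side is $O(|\gamma|_b/R)$. Note also that $\sum_b|\gamma|_b^2\le C|\gamma|^2$.

Pairing $\Xi$ with $\sum_bt_bW^b$ and using \eqref{eq:GW} and \eqref{eq:approx} now yields
\[
|t|\le C\|\Xi\|_N+C|\gamma|/R.
\]
On the other hand, \eqref{eq:MZ}, \eqref{eq:GW} and \eqref{eq:approx} give $|\gamma|\le C\|\Xi\|_N+C|t|$. These constants do not depend on $R$, so \eqref{eq:lower} follows for large $R$.

Consequently every $\Xi\in\mathcal X$ satisfies
\[
|\Xi_i|^2\le C\big(|\gamma|+|t|/\rho\big)^2\le\frac{C}{N\rho^2}\sum_j|\Xi_j|^2\le\frac16\sum_j|\Xi_j|^2.
\]
Lemma \ref{lem:corr} provides a coupling matrix $Q\le2I$ that vanishes on $\mathcal X$. Let $\dot x$ have covariance $Q$.

\emph{Step 2: the noise of the shadows.} Let $\mathcal Z$ be spanned by the vectors $\nabla_zI_\beta$ and $\nabla_z\mu_z(\varphi)$ from (C2), together with the restrictions of $\nabla_z\Theta$ to the blocks. Let $\Pi$ be the orthogonal projection onto $\mathcal Z$, and put $\dot z=(I-\Pi)\dot x$. Then $\Cov(\dot z)\le2I$.

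For a unit ball $B$, let $\mathbf 1_B$ be the projection onto the coordinates with $z_i\in B$. These coordinates meet $O(1)$ blocks and involve $O(1)$ of the forms $\beta_\alpha$. Hence $\mathbf 1_B\mathcal Z$ has dimension $O(s^{-d})$, and
\[
\sum_{z_i\in B}m_i^2=\Tr(\mathbf 1_B\Pi Q\Pi\mathbf 1_B)\le2\dim(\mathbf 1_B\mathcal Z)\le D.
\]
This proves (C1), (C2) and the orthogonality in (C3).

\emph{Step 3: the drift of $\Theta$.} Let $\dot H_a$ be the derivative of $H_a$ in the direction $(\dot x,\dot z)$. Write $\dot H_a=\sum_{a'\sim a}\dot H_{aa'}$, where $\dot H_{aa'}$ collects the terms with $a(i)=a'$. By \eqref{eq:local} and the bounds on the two covariances,
\[
\E\dot H_{aa'}^2\le\frac{C}{(N\rho^2)^2}\sum_{a(i)=a'}|v_i|^2\le\frac C{N\rho^2}.
\]
By construction, each block separately contributes zero to the derivative of $\Theta$:
\[
\sum_{a\sim a',\ b(a')=b}\theta_a^2\dot H_{aa'}=0,\qquad b\in\mathcal B.
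\]
Therefore, by \eqref{eq:hardy},
\[
\Big(\sum_a\theta_a^2\dot H_ag_a\Big)^2=\Big(\sum_{a\sim a'}\theta_a^2\dot H_{aa'}(g_a-g_{b(a')})\Big)^2\le C\mathcal D(g)\sum_{a\sim a'}\theta_a^2\dot H_{aa'}^2.
\]
Now \eqref{eq:hess} gives $\E\,\Theta''[\dot H,\dot H]\le C/(N\rho^2)$. Together with \eqref{eq:ito3}, this yields
\[
\cG_K\Theta=\sum_a\theta_a^2\,\cG_KH_a+\E\,\Theta''[\dot H,\dot H]\le-\kappa+\frac{CR^dD}{N\rho^2}\le0
\]
for $N\ge N_0$.
\end{proof}

\section{Reassigning the shadows}\label{sec:rematch}

A bound on $\Theta$ does not prevent an individual $|v_i|$ from reaching one. When this happens we permute the shadows. A permutation preserves $\mu_z$, but by Stokes' theorem it changes each $I_\beta$ by a small flux. There is no deterministic bound on the number of permutations per unit time, so these fluxes must be kept from accumulating.

We record them in a family $\sigma=(\sigma_\tau)$ indexed by the triangles of Section \ref{sec:forms}. The forms $\omega_\tau$ are linearly independent, so $\sigma(\omega_\tau)=\sigma_\tau$ defines a linear functional on their span. By \eqref{eq:whitney}, this span contains $\dd\cW_0$.

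\begin{lemma}\label{lem:rematch}
Suppose that $\max_i|v_i|\le1$, $\Theta(x,z)\le1$, $\disc(z)\le\eta$ and $|\sigma_\tau|\le h$ for all $\tau$. Then there are a permutation $z'$ of $z$ and a family $\sigma'$ such that $\max_i\dist(x_i,z_i')\le2/3$, $\Theta(x,z')\le1$, $|\sigma'_\tau|\le h$ for all $\tau$, and
\begin{equation}\label{eq:flux}
I_\beta(x,z')-\sigma'(\dd\beta)/N=I_\beta(x,z)-\sigma(\dd\beta)/N,\qquad\beta\in\cW_0.
\end{equation}
\end{lemma}

\begin{proof}
We describe an operation that preserves the hypotheses and the quantities in \eqref{eq:flux}, and reduces the number of indices with $|v_i|>2/3$. Iterating it proves the lemma. Each permutation below changes the one-chain $\sum_j[z_j,x_j]$ by the boundary of a two-chain $\Sigma$. We then add $\int_\Sigma\omega_\tau$ to every $\sigma_\tau$, so that \eqref{eq:flux} holds by Stokes' theorem.

\emph{Halving a long segment.} Suppose that $|v_i|>2/3$. By \eqref{eq:dense} there is an index $j$ with $|v_j|\le h$ and with $z_j$ within $h$ of the midpoint of $[z_i,x_i]$. Exchange $z_i$ and $z_j$. The two new segments have length at most $|v_i|/2+2h\le2/3$. The one-chain changes by the closed polygon through $z_i,x_j,z_j,x_i$. This polygon has bounded length and lies within $Ch$ of a geodesic segment, so it bounds a nearby chain of area $O(h)$. Only $O(1)$ of the numbers $\sigma_\tau$ change, and they now satisfy $|\sigma_\tau|\le Ch$.

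\emph{Cancelling the flux.} Suppose that $|\sigma_\tau|>h$. Recall that on the private ball of $\tau$ we have $\omega_\tau=\pm2\,\dd t^1\wedge\dd t^2$, while the other triangle forms vanish. At the centre of this ball take an oriented triangle in the $(t^1,t^2)$-plane, of diameter $O(\sqrt h)$, over which $\omega_\tau$ integrates to $-\sigma_\tau$. By \eqref{eq:dense}, there are three indices $j_1,j_2,j_3$, not yet used in this operation, with $|v_{j_l}|\le h$ and with $z_{j_l}$ within $h$ of the $l$th vertex.

Give the shadow $z_{j_l}$ to the particle $j_{l+1}$, cyclically. The new segments have length $O(\sqrt h)$. The one-chain changes by a closed polygon of length $O(\sqrt h)$ that follows the boundary of the triangle within distance $O(h)$. This polygon bounds a chain in the private ball that differs from the triangle by a chain of area $O(h^{3/2})$. Afterwards $|\sigma_\tau|\le Ch^{3/2}\le h$, and no other component of $\sigma$ has changed. We do this for each of the $O(1)$ triangles concerned.

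\emph{The effect on $\Theta$.} The whole operation involves $O(1)$ particles, all within distance $C$ of the original $z_i$. With $t=1/(N\rho^2)$, the change $H'-H$ is therefore $O(t)$. It is supported on the neighbours of a point $a_0\in\mathcal A$ nearest to $z_i$. By \eqref{eq:weight},
\[
\sum_a\theta_a^2(H_a'-H_a)\le t\Lambda(z_i)\Big(-\frac{|v_i|^2}2+\frac CR+Ch\Big)\le-ct\,\theta_{a_0}^2.
\]
The first part of Lemma \ref{lem:theta} shows that $\Theta$ does not increase when $N\ge N_0$.
\end{proof}

\section{Construction of the coupled sampler}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:core}}\label{sec:process}

By \cite{GL}, $M$ can be partitioned into $n$ sets of equal $\pi$-measure whose diameters, in the rescaled metric, are at most $CN^{-1/d}$. Choose one point in each set. Take this configuration for both $X_0$ and $Z_0$, and put $\sigma=0$. Then
\begin{equation}\label{eq:initial}
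|\mu_{X_0}(\varphi)-\varpi(\varphi)|\le CN^{-1/d}\|\varphi\|_{1,1}.
\end{equation}
All $v_i$ vanish, so $\Theta=0$ and $(X_0,Z_0)\in\mathcal O$.

Outside $\mathcal O$, let $\mathcal C(x,z)$ consist of all covariances bounded by $4I$, and extend the drift of $\cG_K$ continuously. By Proposition \ref{prop:nonempty}, the hypotheses of Lemma \ref{lem:inclusion} hold on $M^{2n}$. We can therefore run a continuous process with generator $\cG_{K_t}$, where $K_t\in\mathcal C(X_t,Z_t)$, until it leaves $\mathcal O$. At that time we apply Lemma \ref{lem:rematch} and restart. To justify this procedure we prove that
\begin{equation}\label{eq:bootstrap}
\Theta\le1,\qquad\max_\alpha|I_{\beta_\alpha}|\le\delta\rho/2,\qquad\disc(Z_t)\le\eta/2
\end{equation}
for as long as the process has been constructed. This includes the exit times, both before and after reassignment.

\emph{The Lyapunov function.} By (C3) and It\^o's formula, $(\Theta-1)_+^3$ has no martingale part and is nonincreasing between reassignments. By Lemma \ref{lem:rematch}, reassignments preserve the bound $\Theta\le1$.

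\emph{The line integrals.} Fix $\beta=\beta_\alpha$, and put $w=w_\beta$ and $\xi=\beta+\dd w$. Thus $\|w\|_{1,5}\le C\varepsilon$ and $\|\xi\|_{1,3}\le C$. Consider
\[
Y_t=I_\beta(X_t,Z_t)-\sigma_t(\dd\beta)/N+\mu_{X_t}(w)-\mu_{Z_t}(w^s),
\]
where $\sigma_t$ is the current value of $\sigma$. By \eqref{eq:flux}, $Y$ has no jumps. Its gradient in $x$ is $\nabla_xI_\xi$, and its gradient in $z$ is $\nabla_zI_\beta-\nabla_z\mu_z(w^s)$. By (C2), it has no martingale part.

By \eqref{eq:fine} we have $Y=I_\xi+O(s+1/N)$ and $Y_0=O(s)$. Applying \eqref{eq:ito2} to $\xi$ and \eqref{eq:ito1} to $w-w^s$ gives
\[
\frac{\dd Y}{\dd t}=-\kappa Y+O\big(\rho+\kappa\rho^2+\kappa s+\kappa\sqrt{D/N}\big).
\]
Hence $|Y_t|\le C(\rho/\kappa+\rho^2+s+\sqrt{D/N})$. Since $I_\beta=I_\xi-I_{\dd w}$ and $|I_{\dd w}|\le C\varepsilon\rho$,
\[
|I_\beta|\le C\rho\,(\varepsilon+1/\kappa+\rho)+C\big(s+\sqrt{D/N}\big).
\]
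By the order of choices in \eqref{eq:order}, this is at most $\delta\rho/2$.

\emph{The discrepancy at high frequencies.} Let $\|\varphi\|_*\le1$ and $P_1=\vartheta(-2\varepsilon^{-2}\cL)$. We have
\[
\|e^{t\cL}(I-P_1)\|_{L^1(\varpi)\to L^1(\varpi)}\le C_\varepsilon e^{-c_\varepsilon t}.
\]
For $t\le1$ this holds because $e^{t\cL}$ is a contraction and $P_1$ is bounded by \eqref{eq:kernel}. For $t\ge1$ it follows from \eqref{eq:kernel} directly: the multiplier vanishes near zero, and its extension by zero to the negative axis has exponentially decaying Schwartz seminorms.

Fix $t$ and set $\varphi_u=e^{(t-u)\cL}(I-P_1)\varphi$ for $0\le u\le t$. Then $\varpi(\varphi_u)=0$, and $\|\varphi_u\|_{1,5}\le C_\varepsilon e^{-c_\varepsilon(t-u)}$ by \eqref{eq:norms}. The process $u\mapsto\mu_{Z_u}(\varphi_u^s)$ has no jumps and, by (C2), no martingale part. Since $\partial_u\varphi_u^s=-(\cL\varphi_u)^s$, the estimates \eqref{eq:fine} and \eqref{eq:ito1} bound its derivative by $C(s+\kappa\rho+\sqrt{D/N})\|\varphi_u\|_{1,5}$. Integrating and using \eqref{eq:initial}, we obtain
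\begin{equation}\label{eq:high}
|(\mu_{Z_t}-\varpi)((I-P_1)\varphi)|\le C_\varepsilon\big(N^{-1/d}+s+\kappa\rho+\sqrt{D/N}\big).
\end{equation}

\emph{The discrepancy at low frequencies.} Because $\dd U\subset\cW$, condition (C2) makes $X$ noise-free on $U$. For $e_j\in U_r$ we have $\cL Te_j=-\lambda_jTe_j+O(r^\infty)$ and $\lambda_j\ge cr^2$. Hence \eqref{eq:noisefree} gives
\[
\mu_{X_t}(e_j)=e^{-\lambda_jt}\mu_{X_0}(e_j)+O(r^\infty),
\]
uniformly in $t$ and $N$. The function $P_1\varphi$ lies in the span of $U_r$ and the constants, which has dimension $O(r^{-d})$. Therefore
\[
(\mu_{X_t}-\varpi)(P_1\varphi)=(\mu_{X_0}-\varpi)(P_1e^{t\cL}\varphi)+O(r^\infty).
\]
By \eqref{eq:kernel}, $\|P_1e^{t\cL}\varphi\|_{1,1}\le C\|\varphi\|_{L^1(\varpi)}\le C$ for all $t\ge0$. In particular, \eqref{eq:local} gives $|(\mu_{Z_t}-\mu_{X_t})(P_1\varphi)|\le C\rho$. Together with \eqref{eq:initial}, this yields
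\begin{equation}\label{eq:low}
|(\mu_{Z_t}-\varpi)(P_1\varphi)|\le C(\rho+N^{-1/d})+O(r^\infty).
\end{equation}
By \eqref{eq:order}, the right-hand sides of \eqref{eq:high} and \eqref{eq:low} sum to at most $\eta/2$. This proves \eqref{eq:bootstrap}.

It follows that the process can leave $\mathcal O$ only through $\max_i|v_i|=1$. At such a time Lemma \ref{lem:rematch} applies and returns it to $\mathcal O$, with $\max_i|v_i|\le2/3$. The coefficients are bounded, so there is $t_0>0$ such that, conditionally on the past, each stage lasts at least $t_0$ with probability at least $1/2$. The exit times therefore tend to infinity. The process $X$ never jumps, and by (C1) and (C2) it is the required coupling.\qed

\subsection{Proofs of the main results}

We return to the original units. The first task is to eliminate the shadows.

\begin{lemma}\label{lem:feedback}
Let $U\subset C^\infty(M)$ be finite dimensional. If some co-adapted coupling with $Q_t\le2I$ is noise-free on $U$, then so is some ergodic feedback coupling with $Q\le2I$.
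\end{lemma}

\begin{proof}
Let $\mathcal Q(x)$ be the set of coupling matrices $Q\le2I$ that annihilate $(\nabla u(x_i))_i$ for all $u\in U$. These sets are convex, possibly empty, and their graph is compact. Let $\nu$ be a weak limit point of $T^{-1}\int_0^T\mathrm{Law}(X_t,Q_t)\,\dd t$ as $T\to\infty$. It is carried by this graph, and $\int\bar\cL_QF(x)\,\dd\nu=0$ for all smooth $F$.

Let $\bar\pi$ be the first marginal of $\nu$, and let $Q(x)$ be the conditional mean of the second coordinate. Then $Q(x)\in\mathcal Q(x)$ outside a Borel $\bar\pi$-null set, on which we put $Q=I$. By linearity,
\[
\int\bar\cL_{Q(x)}F(x)\,\bar\pi(\dd x)=0,\qquad F\in C^\infty(M^n).
\]
By the theorem of Kurtz and Stockbridge \cite[Theorem 2.2]{KS}, with $Q$ regarded as a feedback control, this identity implies that the martingale problem for $\bar\cL_Q$ has a stationary solution with marginal $\bar\pi$.

Extend this solution to negative times. Shift invariant events are, up to null sets, measurable with respect to the past. Conditioning on them therefore preserves the martingale property. Hence almost every ergodic component solves the same martingale problem and satisfies $Q(X_t)\in\mathcal Q(X_t)$ for almost every $t$. Any such component proves the lemma.
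\end{proof}

We also need the usual error bound for exact quadrature rules; compare \cite{Bra}. If an empirical measure $\tilde\pi$ integrates $e_1,\dots,e_k$ exactly, then
\begin{equation}\label{eq:jackson}
|\tilde\pi(f)-\pi(f)|\le2\|f-\vartheta(-2\cL/\lambda_{k+1})f\|_\infty\le C_\nu\lambda_{k+1}^{-\nu/2}\|f\|_{C^\nu}.
\end{equation}
The second inequality is Jackson's theorem. It follows from \eqref{eq:kernel} by a dyadic decomposition when $\nu$ is even, and then by interpolation. For $\nu=1$ it extends to Lipschitz functions by approximation.

\begin{proof}[Proof of Theorem \ref{thm:design}]
For $k=0$ take independent particles. For $k\ge1$ apply Proposition \ref{prop:core} with $J=0$ and $r=\min(r_0,\varepsilon\lambda_k^{-1/2})$. By Weyl's law $N_0r^{-d}\le k/c_*$ for a suitable $c_*$, so the proposition applies whenever $k\le c_*n$. Lemma \ref{lem:feedback} gives an ergodic feedback coupling that is noise-free on $e_1,\dots,e_k$. By \eqref{eq:noisefree},
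\[
\tilde\pi_t(e_j)=e^{-\lambda_jt}\tilde\pi_0(e_j),\qquad1\le j\le k.
\]
Stationarity forces $\tilde\pi_0(e_j)=0$ almost surely, which proves \eqref{eq:design}.

The converse is the known lower bound for designs \cite{Bra,GG}. Given $n$ points satisfying the equations, let $f$ be the distance to this set. Then $\tilde\pi(f)=0$, whereas $\pi(f)\ge cn^{-1/d}$ by a comparison of volumes. Now \eqref{eq:jackson} gives $\lambda_{k+1}\le Cn^{2/d}$, and hence $k\le C_*n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Apply Proposition \ref{prop:core} to a basis of $\Span(\phi_1,\dots,\phi_J)$, with $r=r_0$ and $n_0=\lceil N_0r_0^{-d}\rceil$. Then $U$ contains every $\phi_l$. For the coupling from Lemma \ref{lem:feedback}, formula \eqref{eq:clt} gives $\sigma^2(f_l)=0$, and \eqref{eq:noisefree} reads
\[
\int_0^T\big(\tilde\pi_t(f_l)-\pi(f_l)\big)\,\dd t=\tilde\pi_0(\phi_l)-\tilde\pi_T(\phi_l).\qedhere
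\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\lambda_{k+1}\ge cn^{2/d}$, the first claim follows from \eqref{eq:jackson} and Kantorovich duality. Let the superscript $>$ denote the projection onto the eigenfunctions with $j>k$. The coupling is noise-free on $e_1,\dots,e_k$, so $\phi$ may be replaced by $\phi^>$ in \eqref{eq:clt}. As $Q\le2I$, we obtain $\sigma^2(f)\le\frac2n\pi(|\nabla\phi^>|^2)$, which is the second claim. Finally,
\[
\E[\tilde\pi_t(f)\mid X_0]-\pi(f)=\tilde\pi_0(e^{t\cL}f^>).
\]
The third claim follows because $e^{\cL}$ is bounded from $L^2(\pi)$ to $L^\infty$.
\end{proof}

\section{Outlook and future work}\label{sec:outlook}

We have shown that $n$ Langevin particles with their prescribed laws can be exact on as many eigenfunctions as the best static rule with $n$ nodes, up to a constant factor. For any given smooth observable, finitely many particles suffice to make the asymptotic variance vanish.

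These are existence results. The construction uses the eigenfunctions of $\cL$ and, in Theorem \ref{thm:zero}, the Poisson solutions. We have not tracked the dependence of the constants on the dimension. Turning it into a practical algorithm is therefore a separate problem.

The field $Q$ is only Borel measurable. We have constructed a stationary ergodic solution of its martingale problem, but we claim neither uniqueness for that problem nor the Markov or Feller property of this solution. It would be interesting to know whether exactness is possible with continuous $Q$. Other natural questions concern underdamped dynamics, where noise acts only on the momenta, and the best attainable accuracy on $\mathbb R^d$, where the tails of the target can rule out exactness.

\appendix

\section{Coupling matrices with a prescribed kernel}

The following is a block version, with an added norm bound and a smaller constant, of the coherence criterion of Saunderson, Chandrasekaran, Parrilo and Willsky \cite{SCPW}.

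\begin{lemma}\label{lem:corr}
Let $\mathcal X\subset(\mathbb R^d)^n$ be a subspace such that $|\Xi_i|^2\le\frac16\sum_j|\Xi_j|^2$ for all $\Xi\in\mathcal X$ and all $i$. Then there is a symmetric matrix $Q$ with $0\le Q\le2I$, $Q_{ii}=I$ and $Q\mathcal X=0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\mathcal X$. The hypothesis says that $\|\Pi_{ii}\|\le1/6$. We look for $Q=(I-\Pi)Y(I-\Pi)$ with $Y$ symmetric and block diagonal. The conditions $Q_{ii}=I$ become $Y=I+\Psi(Y)$, where $\Psi(Y)$ is block diagonal with
\[
\Psi(Y)_{ii}=\Pi_{ii}Y_{ii}+Y_{ii}\Pi_{ii}-(\Pi Y\Pi)_{ii}.
\]
Since $\pm\Pi Y\Pi\le\|Y\|\Pi$, we have $\|\Psi(Y)\|\le\frac12\|Y\|$. The Neumann series gives a solution with $\|Y-I\|\le1$, that is, $0\le Y\le2I$.
\end{proof}

\section{Diffusions with set-valued covariance}

The next lemma is a standard compactness argument from stochastic control.

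\begin{lemma}\label{lem:inclusion}
Let $\mathcal Y$ be a compact Riemannian manifold without boundary and let $B$ be a continuous vector field on it. For $y\in\mathcal Y$ let $\mathcal C(y)$ be a nonempty convex set of covariances on $T_y\mathcal Y$, and suppose that the graph of $\mathcal C$ is compact. For every initial law there are a continuous process $Y$ and a progressively measurable process $K_t\in\mathcal C(Y_t)$ such that
\[
F(Y_t)-\int_0^t\big(B\cdot\nabla F+\Tr(K_u\nabla^2F)\big)(Y_u)\,\dd u
\]
is a martingale for all smooth $F$.
\end{lemma}

\begin{proof}
Choose an element of $\mathcal C(y)$ at each point $y$ of a $1/m$-net. Extend it to $B(y,2/m)$ by radial parallel transport, and patch the extensions with a partition of unity. This gives a continuous field $K^m$. By convexity and compactness of the graph, every limit point of a sequence $(y_m,K^m(y_m))$ with $m\to\infty$ lies in the graph of $\mathcal C$.

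The martingale problem with the continuous coefficients $(B,K^m)$ has a solution $Y^m$ with the given initial law \cite[Chapter 6]{SV}. The coefficients are uniformly bounded, so the processes $Y^m$ are tight, jointly with the random measures $\delta_{(Y^m_t,K^m(Y^m_t))}\,\dd t$. Let $(Y,\nu_t\,\dd t)$ be a limit point. For almost every $t$, the measure $\nu_t$ is carried by $\{Y_t\}\times\mathcal C(Y_t)$. The martingale identities pass to the limit in the filtration generated by $Y$ and $\nu$, because their integrands are bounded and continuous. The generator is affine in the covariance, so we may take $K_t$ to be the barycentre of $\nu_t$.
\end{proof}

\end{document}
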